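\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Covering maps at large twist]{The large-twist limit of covering
maps for permutation orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A correlation function of twist fields in a permutation orbifold is a
finite sum over branched covers of the sphere. Gaberdiel, Gopakumar,
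Knighton and Maity proposed that for large twists this sum becomes an
integral over the whole moduli space of pointed curves, with the
Schwarzian derivative of the cover becoming a Strebel differential and
its Liouville action becoming an area. We settle this proposal in every
genus. We prove the assertion about the Schwarzian derivative. We show
that the covering surfaces equidistribute for the Kontsevich measure
restricted to an explicit union of cells, and that, contrary to the
proposal, they do not become dense, except for four asymptotically equal
twists in genus zero. In the cells of top dimension we determine the
Liouville action up to $o(1)$; besides the area, it contains the volume
of an ideal hyperbolic polyhedron. We also find the exponential growth
rate of the genus-zero correlation functions.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The sector of a tensor power of a conformal field theory twisted by a
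cycle of length $w$ is obtained from one copy of the theory by the
change of variables $x=z^w$. For vertex operator algebras this is a
theorem of Barron, Dong and Mason \cite{BDM}. Its global form is the
method of Lunin and Mathur \cite{LM}: a correlation function of twist
fields at points $x_1,\dots,x_n$ of the sphere is a sum over covers
$\Gamma:X\to\mathbb{P}^1$ having one ramification point, of order $w_i$,
above each $x_i$, and each cover is weighted by the exponential of a
Liouville action. Pakman, Rastelli and Razamat \cite{PRR} encoded these
covers by diagrams and suggested that the surfaces $X$ are the
worldsheets of a dual string theory; see also \cite{EGG}. There is a
second, quite different, way to make a Riemann surface from a diagram.
Following Gopakumar \cite{Gop} and Razamat \cite{R}, one merges parallel
edges and uses their multiplicities as the lengths of a Strebel
differential. In this paper we compare the two constructions, and we use
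the comparison to determine the behavior of the covers when all the
$w_i$ are large.

This limit was studied by Gaberdiel, Gopakumar, Knighton and Maity
\cite{GGKM}. From a saddle-point analysis of a matrix model they arrived
at the following three assertions.
\begin{enumerate}
\item[(A)] The rescaled Schwarzian derivative of $\Gamma$ tends to the
Strebel differential of $X$, whose lengths are the rescaled
multiplicities in the diagram.
\item[(B)] The surfaces $X$ become dense in the moduli space, and the
sum over covers becomes an integral over all of it.
\item[(C)] The Liouville action becomes the Nambu--Goto action, that is,
the regularized area of the Strebel metric.
\end{enumerate}
The analysis in \cite{GGKM} concerns genus zero, and the resulting
formula is stated for all genera in \cite{Kn}. These assertions are
offered there as an explicit instance of the mechanism by which a free
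field theory should turn into a string theory. As far as we know, none
of them has been proved.

We prove (A) in every genus. We show that (B) is false as soon as the
moduli space has positive dimension, with the single exception of four
asymptotically equal twists in genus zero, and we prove the statement
that replaces it: the surfaces $X$ equidistribute for the restriction of
the Kontsevich measure to the cells whose diagrams have no loops. We
prove (C) in the cells of top dimension, which carry all of the limit
measure, and we find all the remaining terms of the action that do not
tend to zero. In genus zero we also prove (C) uniformly over all covers.

In Section \ref{compare-section} we recall the diagram of a cover, and
we construct a quasiconformal map between the two surfaces associated
with it. In Section \ref{distribution-section} we use this map to treat
(A) and (B) (Theorems \ref{strebel-thm}, \ref{equi-thm} and
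\ref{dense-thm}). In Section \ref{action-section} we compute the
Liouville action (Theorem \ref{action-thm}). In Section
\ref{growth-section} we show that the growth rate of a genus-zero
correlation function is the value of a linear program (Theorem
\ref{growth-thm}). We do not obtain this last result in higher genus.

Several of our tools come from elsewhere. The diagrams, and the fact
that they have no self-contractions, are in \cite{PRR}; they are a form
of the classical line complexes (cf.\ \cite{Ne}). Covers were compared
asymptotically with ribbon graphs, in another regime, by Okounkov
\cite{Ok}, and lattice points in the cells of moduli space were counted
by Norbury \cite{No}. Our insertion of strips is the operation of
grafting (cf.\ \cite{Gol}), and Dumas \cite{D} compared Schwarzian
derivatives with grafting laminations on a fixed closed surface.
Relations between periods and cross-ratios such as (\ref{cross-ratio})
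are familiar from WKB theory \cite{GMN}. For the Liouville action on
Hurwitz spaces see \cite{KK}, and for the appearance of the Bergman tau
function in a related WKB expansion see \cite{BK}.

\medskip
\noindent{\bf Notation} We write $\I=\sqrt{-1}$, and $\Z_+$, $\R_+$ for
the positive integers and positive real numbers. We fix $g\ge0$, $n\ge3$
and distinct points $x_1,\dots,x_n\in\C$. The moduli space $\M_{g,n}$
has real dimension $d=6g-6+2n$. When pointed surfaces converge in
$\M_{g,n}$, convergence of objects on them is understood in a local
universal family.

\subsection{Covering maps, Schwarzian derivatives and the Liouville
action}

Let $w=(w_1,\dots,w_n)$ consist of integers $w_i\ge2$ with
$\sum w_i\equiv n \pmod 2$, and set $N=\frac12\sum w_i$. A {\it cover}
of type $w$ is a connected compact Riemann surface $X$ of genus $g$ with
marked points $z_1,\dots,z_n$, together with a holomorphic map
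$\Gamma:X\to\mathbb{P}^1$ that takes $z_i$ to $x_i$ with local degree
$w_i$ and is unramified elsewhere. By the Riemann--Hurwitz formula,
\begin{equation}\label{RH}
\deg\Gamma=N+1-g-n/2 .
\end{equation}
Let $\Hu(w)$ be the finite set of isomorphism classes of covers. By the
{\it large-twist limit} we mean a sequence of types with
\[
N\to\infty,\qquad w/N\to\alpha\in\R_+^n .
\]
Thus $\sum\alpha_i=2$. We usually suppress the index of the sequence.

Write $\{F,z\}=(F''/F')'-\frac12(F''/F')^2$. We shall often use the
Kraus--Nehari inequality (see \cite{P}): if $F$ is meromorphic and
univalent on a disc of radius $r$, then at the center of the disc
\begin{equation}\label{KN}
|\{F,z\}|\le 6/r^2 .
\end{equation}
Let $\tau$ be a local inverse of the universal covering of
$X\setminus\{z_1,\dots,z_n\}$ by the upper half-plane. It is univalent
on every simply connected domain in this punctured surface. The
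expression
\begin{equation}\label{Q}
Q=\frac{1}{2\pi^2}\bigl(\{\Gamma,z\}-\{\tau,z\}\bigr)\,dz^2
\end{equation}
does not depend on the local coordinate $z$. It is a quadratic
differential, holomorphic except for double poles at the $z_i$ with
leading terms $-(w_i/2\pi)^2dz^2/z^2$. It has $4g-4+2n$ zeros.

Let $\rho$ be a smooth conformal metric on $X$, with curvature $K_\rho$
and area form $dA$. Distances, and absolute values of differentials, are
measured with $\rho$. The poles $\lambda$ of $\Gamma$ are simple. Define
positive numbers $a_i$ and $C_\lambda$ by
\[
|\Gamma-x_i|\sim a_i\,{\rm dist}(\cdot,z_i)^{w_i},\qquad
|\Gamma|\sim C_\lambda/{\rm dist}(\cdot,\lambda)
\]
near $z_i$ and $\lambda$, respectively. The {\it Liouville action} is
\begin{multline}\label{action}
L(\Gamma,\rho)=\frac12\sum_{i=1}^n\Bigl((w_i+1)\log w_i
+\Bigl(1-\frac1{w_i}\Bigr)\log a_i\Bigr)\\
+\sum_\lambda\log C_\lambda-\frac1{4\pi}\int_XK_\rho\log|d\Gamma|\,dA .
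\end{multline}
This is the regularized action of \cite{LM} after an integration by
parts (cf.\ \cite{DE}, \cite{HS}), and we take it as a definition. For a
theory of central charge $c$ with partition function $Z(X,\rho)$, the
weight of $\Gamma$ in the correlation function is
$e^{-cL(\Gamma,\rho)/6}Z(X,\rho)$, apart from combinatorial
normalizations. Our proofs use no conformal field theory.

\subsection{Strebel differentials and the Kontsevich measure}

A {\it diagram} $T$ is a cell decomposition of the closed oriented
surface of genus $g$, with vertices labelled $1,\dots,n$, in which every
face has at least three sides. There are finitely many diagrams. Let $E$
be the set of edges of $T$. A {\it loop} is an edge whose ends coincide.
For an edge $e$ joining $i$ to $j$ we write $|x_e|=|x_i-x_j|$. Define
$\partial:\R^E\to\R^n$ by letting $(\partial\ell)_i$ be the sum of the
$\ell_e$ over all ends of edges at $i$. If the graph of $T$ is
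bipartite, $\partial$ has rank $n-1$. Otherwise $\partial$ is onto, and
$\partial\Z^E$ consists of the integer vectors with even sum.

Let $\ell\in\R_+^E$. For each edge $e$, joining $i$ to $j$, take the
strip $0\le\re\zeta\le\ell_e$, with its end $\im\zeta=+\infty$ at $i$
and its end $\im\zeta=-\infty$ at $j$. Glue the boundary half-lines
isometrically according to the corners of $T$, and add the $n$ vertices.
The result is a pointed Riemann surface $S(T,\ell)$ with a quadratic
differential $d\zeta^2$. Its flat metric has one {\it cone point} in
each face. We call $h=|\im\zeta|$ the {\it height}. The
{\it critical graph} $h=0$ is dual to $T$. Its complement consists of
discs $U_i$, with coordinates $t_i$ such that
$|t_i|=\exp(-2\pi h/(\partial\ell)_i)$.

We use Strebel's theorem in the following form (\cite{S}, \cite{Ko}; see
\cite{M} for the continuity). Glue the cells $\R_+^E/\Aut T$ by deleting
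edges whose lengths become zero. Then
$(T,\ell)\mapsto(S(T,\ell),\partial\ell)$ is a homeomorphism of the
resulting space onto $\M_{g,n}\times\R_+^n$. The differential $d\zeta^2$
corresponding to $(X,\alpha)$, called the {\it Strebel differential}
$q(X,\alpha)$, depends continuously on $(X,\alpha)$.

If $T$ is a triangulation, the polytope
\[
P_T(\alpha)=\{\ell\in\R_+^E\mid\partial\ell=\alpha\}
\]
is empty or has dimension $d$. Give it the Lebesgue measure for which
$\Z^E\cap\ker\partial$ has covolume one. Let $\mu_T$ be the image of
this measure in $\M_{g,n}$, divided by $|\Aut T|$. Summing over
triangulations, set
\begin{equation}
\mu_\alpha=\sum_T\mu_T,\qquad
\mu_\alpha^\circ=\sum_{T\ \text{without loops}}\mu_T .
\end{equation}
The measure $\mu_\alpha$ is a constant multiple of the symplectic volume
of \cite{Ko}.

\section{A comparison of the two Riemann surfaces associated with a
cover}\label{compare-section}

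We first describe covers combinatorially, following \cite{PRR}. We then
show that every cover arises from one of finitely many covers by
inserting flat strips.

\subsection{The diagram of a cover}

Fix an oriented smooth Jordan curve $J\subset\C$ through
$x_1,\dots,x_n$. The components of $X\setminus\Gamma^{-1}(J)$ are called
{\it tiles}. The closure of a tile maps homeomorphically onto the closed
disc to the left or to the right of $J$, and the tile receives the sign
$+$ or $-$ accordingly. The points $z_i$ on its boundary are its
{\it corners}.

A tile with at most one corner would form a sphere with its neighbor,
forcing $\deg\Gamma=1$. So every tile has at least two corners. We
regard $\Gamma^{-1}(J)$ as a graph with vertices $z_1,\dots,z_n$. The
tiles with two corners are arranged in chains, and no chain closes up,
since $n\ge3$. We call a maximal chain a {\it band}. Collapsing each
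band to an edge gives a diagram $T$. Let $k_e\in\Z_+$ be the number of
edges of $\Gamma^{-1}(J)$ that are identified with $e$. Then:
\begin{enumerate}
\item[(a)] The corners of each face are distinct vertices. Read
counterclockwise, they occur in the cyclic order of $J$ if the sign of
the face is $+$, and in the opposite order if it is $-$. In particular,
$T$ has no loops.
\item[(b)] $k_e$ is odd exactly when the faces on the two sides of $e$
have different signs.
\item[(c)] $\partial k=2w$.
\end{enumerate}

\begin{lem}\label{bijection}
This construction is a bijection from $\Hu(w)$ to the set of isomorphism
classes of diagrams with signs and multiplicities satisfying {\rm (a)},
{\rm (b)} and {\rm (c)}. It preserves automorphism groups.
\end{lem}

\begin{proof}
Given such data, replace each $e$ by $k_e$ parallel edges. By (b), the
signs extend to the new faces so that adjacent faces have different
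signs. Orient every edge to have its positive face on the left. Map an
edge from $i$ to $j$ homeomorphically onto the positive arc of $J$ from
$x_i$ to $x_j$. By (a), the boundary of every face maps homeomorphically
onto $J$, so the map extends over the faces. We obtain a branched
covering with local degree $w_i$ at the vertex $i$ and no other
ramification. It is unique up to a homeomorphism preserving every cell.
Pulling back the complex structure gives the inverse construction. An
isomorphism of the data matches the tiles of two covers, and so
determines a unique isomorphism of the covers.
\end{proof}

We set $\ell_e=k_e/2$, so that $\partial\ell=w$ and $\sum_e\ell_e=N$. We
call $S=S(T,\ell)$ the {\it Strebel surface of the cover}.

\subsection{A quasiconformal map from $S$ to $X$}

\begin{prop}\label{qc}
There are constants $K$, $b$ and $h_0$, depending only on $g$, the $x_i$
and $J$, and for every cover there is a $K$-quasiconformal homeomorphism
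$f:S\to X$ preserving the marked points, such that the following hold.
\begin{enumerate}
\item[(i)] Let $e$ join $i$ to $j$. On the {\em core}
$b\le\re\zeta\le\ell_e-b$ of its strip, which may be empty,
\[
\frac{\Gamma\circ f-x_i}{\Gamma\circ f-x_j}
=\epsilon_e\,e^{2\pi\I\zeta}
\]
with a constant $\epsilon_e$ of absolute value one. In particular, $f$
is conformal there.
\item[(ii)] On $U_i\cap\{h\ge h_0\}$ we have
$\log|\Gamma\circ f-x_i|=-2\pi h+O(1)$, uniformly over all covers.
\item[(iii)] There is a finite list of covers such that the restriction
of $\Gamma\circ f$ to any flat ball of radius $1/8$ occurs, up to a
height-preserving isometry, for a cover in the list.
\end{enumerate}
\end{prop}

\begin{proof}
The map $x\mapsto(x-x_i)/(x-x_j)$ takes $J$ to a pair of arcs from $0$
to $\infty$. They have tangents at both ends, so their arguments are
bounded. Their preimages under $\zeta\mapsto e^{2\pi\I\zeta}$ are
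therefore curves $J_m$, $m\in\Z$, with $J_{m+2}=J_m+1$ and with
$\re\zeta-m/2$ bounded on $J_m$. A branch of
\[
\zeta_e=\frac1{2\pi\I}\log\frac{\Gamma-x_i}{\Gamma-x_j}
\]
maps the band of $e$ conformally onto the region between some $J_m$ and
$J_{m+k_e-1}$. Hence there is an integer $k_0\ge4$ such that, whenever
$k_e\ge k_0$, the interior of this region contains a closed vertical
strip of width one. We call such edges {\it long}.

For each long edge write $k_e=k_e^0+2r_e$ with
$k_e^0\in\{k_0,k_0+1\}$, and for the other edges put $k_e^0=k_e$. By
Lemma \ref{bijection}, the multiplicities $k^0$ define a cover
$(X^0,\Gamma^0)$, of some type $w^0$, with Strebel surface $S^0$. Only
finitely many such {\it reduced covers} occur.

For a long edge, let $\gamma_e\subset X^0$ be the middle line of a strip
of width one as above. Let $\gamma'_e\subset S^0$ be the middle line of
the strip of $e$. In both surfaces these arcs are analytic up to their
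endpoints. Distinct arcs meet only at marked points, and they meet at
nonzero angles, since they bisect disjoint sectors. The map
$\gamma'_e\to\gamma_e$ that identifies $\im\zeta$ with $\im\zeta_e$ is
an analytic diffeomorphism up to the endpoints. Indeed, near $z_i$ it is
obtained by equating a $w_i^0$-th root of
$(\Gamma^0-x_i)/(\Gamma^0-x_j)$ with a constant multiple of $t_i$. Both
systems of arcs realize the same subgraph of $T$. So these maps extend
to a piecewise smooth orientation-preserving homeomorphism
$f^0:S^0\to X^0$ that preserves the marked points, respects the two
realizations of $T$, and is bi-Lipschitz for smooth metrics. Fix one
such $f^0$ for each reduced cover.

Cut $X^0$ along each $\gamma_e$, and insert a vertical strip of width
$r_e$ in the coordinate $\zeta_e$. Since $r_e$ is an integer, $\Gamma^0$
extends holomorphically over the inserted strip, and the band gains
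$2r_e$ tiles. By Lemma \ref{bijection}, the result is the given cover.
Inserting the same strips along the $\gamma'_e$ turns $S^0$ into $S$.
Define $f$ to be a real translation on each inserted strip, and to be
$f^0$ elsewhere. Analytic arcs and points are removable, so $f$ has the
same maximal dilatation as $f^0$.

Property (i) holds with $b=k_0$. Property (ii) is clear on the inserted
strips. Elsewhere it follows from the bi-Lipschitz property, which makes
$|\Gamma^0\circ f^0-x_i|$ comparable to $|t_i|^{w_i^0}=e^{-2\pi h}$ near
the $i$-th marked point of $S^0$. Since $e^{2\pi\I\zeta}$ is periodic,
the covers with all $r_e\le2$ form a list as in (iii).
\end{proof}

\section{The limit of the Schwarzian derivative and the distribution of
the covering surfaces}\label{distribution-section}

The part of $S$ outside the cores has bounded width, whereas the total
width of the strips is $N$. This leads to a proof of (A).

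\begin{thm}\label{strebel-thm}
Consider any sequence of covers in the large-twist limit. The pointed
surfaces $X$ converge in $\M_{g,n}$ if and only if the Strebel surfaces
$S(T,\ell)$ converge. In this case the two sequences have the same limit
$X_\infty$, and
\[
N^{-2}Q\longrightarrow q(X_\infty,\alpha).
\]
\end{thm}

\begin{proof}
By Proposition \ref{qc}, the Teichm\"uller distance between $X$ and $S$
is bounded. So if one sequence converges, the other is relatively
compact. It is therefore enough to treat a subsequence along which
$X\to X_\infty$ and $S\to S_\infty$. By Strebel's theorem, the
differentials $N^{-2}d\zeta^2$ on $S$ converge to
$q=q(S_\infty,\alpha)$.

Fix a compact subset of $S_\infty$ that avoids the zeros and poles of
$q$. On this set the metrics $N^{-2}|d\zeta|^2$ are uniformly comparable
to a smooth metric. Moreover $h/N$ is bounded there, since $h$ is at
most the distance to a cone point. The part of the set outside the cores
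thus has area $O(1/N)$. Hence the Beltrami coefficients of the maps $f$
tend to zero in measure. By the compactness and convergence theorems for
quasiconformal maps \cite{LV}, a subsequence of these maps converges
uniformly to a conformal isomorphism $S_\infty\to X_\infty$ preserving
the marked points. We use it to identify the two limits.

Choose an edge with $\ell_e\ge N/|E|$, and consider the point
$\zeta=\ell_e/2$ of its strip. In the rescaled metric this point is the
center of a disc of fixed radius contained in the core, and it is within
distance one of a cone point. So a subsequence of these points converges
to a point that is neither a zero nor a pole of $q$. Near the limit
point, the functions $z=N^{-1}(\zeta\circ f^{-1}-\ell_e/2)$ are
holomorphic coordinates on $X$, and $dz^2\to q$. By Proposition
\ref{qc}(i), $\Gamma$ is a M\"obius function of $e^{2\pi\I Nz}$, so that
$\{\Gamma,z\}=2\pi^2N^2$. By (\ref{KN}) and (\ref{Q}),
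\[
Q=(N^2+O(1))\,dz^2 .
\]
Thus $N^{-2}Q\to q$ on an open set. The quadratic differentials with at
most double poles at the marked points form a vector bundle of finite
rank over the base of the family, and restriction to an open set is
injective on each fiber. Hence $N^{-2}Q\to q$ in this bundle.
\end{proof}

We next turn the sum over covers into an integral.

\begin{thm}\label{equi-thm}
Let $(g,n)\ne(0,3)$. For every bounded continuous function $F$ on
$\M_{g,n}$ we have, in the large-twist limit,
\begin{equation}\label{equi}
N^{-d}\sum_{(X,\Gamma)\in\Hu(w)}\frac{F(X)}{|\Aut(X,\Gamma)|}
\longrightarrow\int_{\M_{g,n}}F\,d\mu_\alpha^\circ .
\end{equation}
In particular, the limit does not depend on $x_1,\dots,x_n$.
\end{thm}

\begin{proof}
We first prove (\ref{equi}) with $F(S)$ in place of $F(X)$. A diagram
$T$ accounts for $O(N^{\dim\ker\partial})$ covers. Suppose that $T$ is
not a triangulation. If it is not bipartite, then $|E|\le6g-7+3n$, and
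$\dim\ker\partial\le d-1$. If it is bipartite, all faces have at least
four sides, so $|E|\le4g-4+2n$, and
$\dim\ker\partial\le4g-3+n\le d-1$. These diagrams are negligible.

Let $T$ be a triangulation without loops. There is exactly one choice of
signs satisfying (a). Choose large multiplicities $k'$ satisfying (b).
The sign changes an even number of times around each vertex, so
$\partial k'=2w'$ with $w'$ integral. By Lemma \ref{bijection} there is
a cover of type $w'$, and (\ref{RH}) gives
$\sum w'_i\equiv n\equiv\sum w_i\pmod2$. Hence
$w-w'\in\partial\Z^E$. It follows that the vectors $\ell=k/2$ allowed by
(b) and (c) are the positive points of a nonempty coset of
$\Z^E\cap\ker\partial$ in $\partial^{-1}(w)$.

The triangulation has at least four faces. After one edge is deleted,
its graph is still connected and still contains a triangle. So no
coordinate $\ell_e$ vanishes identically on $\ker\partial$, and suitable
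translates of $P_T(w/N)$ converge in measure to $P_T(\alpha)$. The
function $F(S(T,\ell))$ is bounded, continuous and invariant under
scaling of $\ell$. The contribution of $T$ is therefore $1/|\Aut T|$
times a Riemann sum, and it converges to $\int F\,d\mu_T$.

If $F$ has compact support, Theorem \ref{strebel-thm} shows that the
maximum of $|F(X)-F(S)|$ over $\Hu(w)$ tends to zero. So (\ref{equi})
holds for such $F$. It also holds for $F=1$, and hence for all bounded
continuous $F$.
\end{proof}

Since $w_i\le\deg\Gamma$, there are no covers for large $N$ if some
$\alpha_i>1$. We now assume that all $\alpha_i<1$. Let
$\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\R^n$, and
set
\begin{equation}
\Lambda(\alpha)=\Bigl\{(m_{ij})_{i<j}\Bigm| m_{ij}\ge0,\
\sum_{i<j}m_{ij}(\varepsilon_i+\varepsilon_j)=\alpha\Bigr\}.
\end{equation}
For a diagram without loops, let $m(\ell)_{ij}$ be the sum of the
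$\ell_e$ over the edges joining $i$ to $j$.

\begin{lem}\label{nonempty}
Suppose that all $\alpha_i<1$. Then $\Lambda(\alpha)$ is nonempty. For
each vertex $m$ of this polytope there is a triangulation $T$ without
loops such that $P_T(\alpha)$ is nonempty and $m=m(\ell)$ for some
$\ell$ in its closure.
\end{lem}

\begin{proof}
The convex hull of the vectors $\varepsilon_i+\varepsilon_j$ is the set
of points of $[0,1]^n$ with sum $2$, and $\alpha$ lies in its relative
interior. So $\Lambda(\alpha)$ has a point $m^+$ with all coordinates
positive.

The vectors $\varepsilon_i+\varepsilon_j$ with $m_{ij}>0$ are linearly
independent. Each component of the support of $m$ therefore contains at
most one cycle, and the support is outerplanar. Place the vertices on
the equator of a sphere so that the support of $m$ is drawn without
crossings in the closed northern hemisphere. Edges between consecutive
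vertices are always drawn along the equator.

Consider the points of $\Lambda(\alpha)$ that are at least $m^+$ on all
pairs of consecutive vertices. Among them choose $m'$ to minimize the
sum of the $m'_{ij}$ weighted by the lengths of the chords. Weight on
two crossing chords could be transferred to two opposite sides of their
quadrilateral, lowering this sum. So the support of $m'$ can be drawn
without crossings in the closed southern hemisphere. The two supports
form a diagram that contains the equator and whose faces have distinct
corners. It carries the positive lengths $(m+m')/2$.

If this diagram is bipartite, add a northern diagonal joining two
vertices of one class and a southern diagonal joining two vertices of
the other class, both with the same small length. The resulting change
in $\partial\ell$ can be cancelled by a small change on the old edges.
So we may assume that the diagram is not bipartite.

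Triangulate the faces by diagonals. If $g>0$, take the connected sum,
along a triangle, with the triangulation of the curve
$y^{2g+1}=x(x-1)$ by the preimage of the real $x$-axis. The latter has
genus $g$, three vertices and no loops. We obtain a triangulation $T$
without loops. Give the new edges small positive lengths, and restore
$\partial\ell=\alpha$ on the old edges, on which $\partial$ is onto.
Thus $P_T(\alpha)\ne\emptyset$. Its closure consists of all nonnegative
solutions of $\partial\ell=\alpha$, and $m$, extended by zero, is one of
them.
\end{proof}

We can now decide (B).

\begin{thm}\label{dense-thm}
Let $(g,n)\ne(0,3)$, and suppose that all $\alpha_i<1$. Then
$\mu_\alpha^\circ\ne0$. If $(g,n)=(0,4)$ and the $\alpha_i$ are equal,
then $\mu_\alpha^\circ=\mu_\alpha$. In every other case there is a
nonempty open subset of $\M_{g,n}$ that contains no covering surface $X$
for all large $N$.
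\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{nonempty}.

Let $(g,n)=(0,4)$, and let $e$ be a loop at $i$ in a diagram with
$\partial\ell=\alpha$. No face has only one side, so each side of a loop
contains a vertex. One side of $e$ thus contains exactly one vertex $j$,
and all edges at $j$ end at $i$. Hence $\alpha_i\ge\alpha_j+2\ell_e$.
This proves the second statement.

For the third, it suffices to find a diagram $T$ with a loop and
positive lengths with $\partial\ell=\alpha$. Indeed, every point of
$\M_{g,n}\times\R_+^n$ near $(S(T,\ell),\alpha)$ then has a diagram with
a loop. The diagram of a cover has no loops, so by Theorem
\ref{strebel-thm} no subsequence of covering surfaces converges to
$S(T,\ell)$.

By Strebel's theorem, a sphere with at least three vertices has a
diagram with any prescribed positive vertex sums. We use this in each of
the three cases.

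If $g\ge1$, take a spherical diagram with sums
$(\alpha_1/2,\alpha_2,\dots,\alpha_n)$. At a corner at the vertex $1$,
insert the $2g$ standard loops of a surface of genus $g$, with total
length $\alpha_1/4$.

If $g=0$ and $n\ge5$, take a loop at $1$ of length $\alpha_1/6$. On one
side attach a diagram on $\{1,2,3\}$ with sums
$(\alpha_1/3,\alpha_2,\alpha_3)$. On the other side attach a diagram on
$\{1,4,\dots,n\}$ with sums $(\alpha_1/3,\alpha_4,\dots,\alpha_n)$.

If $(g,n)=(0,4)$ and, say, $\alpha_1>\alpha_2$, take a loop at $1$ of
length $(\alpha_1-\alpha_2)/4$. On one side attach an edge from $1$ to
$2$ of length $\alpha_2$. On the other side attach a diagram on
$\{1,3,4\}$ with sums $((\alpha_1-\alpha_2)/2,\alpha_3,\alpha_4)$.
\end{proof}

\begin{rema}{\em
For $(g,n)=(0,4)$ there are $\min_iw_i(N-w_i)$ covers \cite{LO}, and
$\mu_\alpha$ has mass $\frac14\sum\alpha_i^2$ \cite{No}. So the covers
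fill the fraction $4\min_i\alpha_i(1-\alpha_i)/\sum\alpha_i^2$ of the
volume of $\M_{0,4}$. For twists in the ratios $3:2:2:2$ this fraction
is $6/7$.}
\end{rema}

\section{An explicit determination of the Liouville action at large
twist}\label{action-section}

Near a triangular tile, a cover is a ratio of Airy functions. We first
calculate the contribution of this model. We then rewrite the action so
that these contributions can be added.

\subsection{The Airy model}

Let $\omega=e^{2\pi\I/3}$, and for $j\in\Z/3\Z$ set
$y_j(\xi)=\omega^{-j}\Ai(\omega^{-j}\xi)$. These functions solve
$y''=\xi y$, their sum is zero, and $W=y_jy_{j+1}'-y_j'y_{j+1}$ is a
nonzero constant independent of $j$. For distinct $u_0,u_1,u_2\in\C$ put
$s_j=u_{j+1}-u_{j+2}$ and $P=s_0s_1s_2$, and define
\begin{equation}\label{A}
y=s_{j+1}y_{j+2}-s_{j+2}y_{j+1},\qquad A=u_j+\frac{Py_j}{s_jy}.
\end{equation}
Neither $y$ nor $A$ depends on $j$. We have $A'=-PW/y^2$ and
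$\{A,\xi\}=-2\xi$, and $A\to u_j$ along the ray $\omega^j\R_+$.

Let $V_j$ be the closed sector of opening $2\pi/3$ bisected by the ray
$-\omega^j\R_+$. The function
\[
\zeta_j=\frac{2}{3\pi}(-\omega^{-j}\xi)^{3/2}
\]
maps $V_j$ onto the right half-plane, and
$d\zeta_j^2=-\xi\,d\xi^2/\pi^2$. The asymptotic expansions of $\Ai$ and
$\Ai'$ (see \cite{Ol}) give, uniformly in $V_j$,
\begin{gather}
y_{j+2}/y_{j+1}=-\I e^{2\pi\I\zeta_j}\bigl(1+O(\zeta_j^{-1})\bigr),
\nonumber\\
\frac{d\log(\xi^{1/4}y_{j+2})}{d\zeta_j}=\pi\I+O(\zeta_j^{-2}),\qquad
\frac{d\log(\xi^{1/4}y_{j+1})}{d\zeta_j}=-\pi\I+O(\zeta_j^{-2}).
\label{airy}
\end{gather}
Choose numbers $\beta_j$, which are determined modulo $\Z$, such that
\begin{equation}\label{beta}
e^{-2\pi\I\beta_j}=\I s_{j+1}/s_{j+2},
\end{equation}
and put $R_j=\re\beta_j$. Then in $V_j$,
\begin{equation}\label{eta}
\eta_j:=-\frac{A-u_{j+2}}{A-u_{j+1}}
=-\frac{s_{j+1}y_{j+2}}{s_{j+2}y_{j+1}}
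=e^{2\pi\I(\zeta_j-\beta_j)}\bigl(1+O(\zeta_j^{-1})\bigr).
\end{equation}
The poles of $A$ are the solutions of $\eta_j=-1$. By Rouch\'e's
theorem, the large poles in $V_j$ correspond bijectively to the large
points of $\beta_j+\frac12+\Z$ in the right half-plane, and they differ
from these points by $O(\zeta_j^{-1})$ in the coordinate $\zeta_j$. At a
pole $\lambda$ we have $|d\log\eta_j/d\xi|=|s_j/\Res_\lambda A|$. So
(\ref{airy}) gives
\begin{equation}\label{residue}
|2\lambda^{1/2}\Res_\lambda A|=|s_j|\bigl(1+O(|\zeta_j|^{-2})\bigr).
\end{equation}

For large $R_j$, let $\mathcal{P}$ be the finite set of poles that lie
in one of the regions $V_j\cap\{\re\zeta_j<R_j\}$. Set
\begin{equation}\label{model-sum}
B(\xi)=A'(\xi)\prod_{\lambda\in\mathcal{P}}(\xi-\lambda)^2,\qquad
M=\sum_{\lambda\in\mathcal{P}}\log|2\Res_\lambda A|
+\frac14\log|B(0)| .
\end{equation}
Let $D(z)=\im{\rm Li}_2(z)+\arg(1-z)\log|z|$ be the Bloch--Wigner
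function \cite{Z}. It satisfies
$dD=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$. The number
\[
D(u_0,u_1,u_2)=D\Bigl(\frac{u_2-u_0}{u_1-u_0}\Bigr)
\]
is invariant under cyclic permutations of the $u_j$. It is the signed
volume of the ideal hyperbolic tetrahedron with vertices
$\infty,u_0,u_1,u_2$.

\begin{lem}\label{airy-lemma}
There is an absolute constant $\kappa$ such that, as
$R_0,R_1,R_2\to\infty$,
\[
M=\sum_jR_j\log|s_j|-\frac1\pi D(u_0,u_1,u_2)+\kappa+o(1).
\]
\end{lem}

\begin{proof}
Raising $R_j$ by one adds one pole to $\mathcal{P}$. By (\ref{residue})
this changes $M$ by $\log|s_j|+O(R_j^{-2})$. Hence $M-\sum R_j\log|s_j|$
has a limit $\Phi(u_0,u_1,u_2)$. The space of distinct triples is
connected, so it suffices to show that $\Phi+D/\pi$ takes the same value
at the two ends of any smooth path of triples.

Let the $\beta_j$ vary continuously along the path, with $R_j=H+O(1)$
for a large number $H$. Denote derivatives along the path by dots, and
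put $\sigma_j=\dot s_j/s_j$. Let $\gamma$ be the closed contour whose
part in $V_j$ is the polygonal path through $-\I H$, $R_j-\I H$,
$R_j+\I H$, $\I H$ in the coordinate $\zeta_j$. It is positively
oriented, and the zeros of $y$ inside it are the points of
$\mathcal{P}$.

Let $\tilde y=y/\prod_{\lambda\in\mathcal{P}}(\xi-\lambda)$. Up to a
term that is constant along the path,
\[
M=\Bigl(|\mathcal{P}|+\frac14\Bigr)\log|P|
-2\sum_{\lambda\in\mathcal{P}}\log|y'(\lambda)|
-\frac12\log|\tilde y(0)| .
\]
Since $y''(\lambda)=0$, the derivative of $\log y'(\lambda)$ along the
path is $\dot y'(\lambda)/y'(\lambda)=\Res_\lambda(\dot y'/y)$. By
Cauchy's formula, the derivative of $\log\tilde y(0)$ is
$(2\pi\I)^{-1}\oint_\gamma\dot y\,d\xi/(\xi y)$. Therefore
\begin{equation}\label{Mdot}
\dot M=\re\Bigl(\Bigl(|\mathcal{P}|+\frac14\Bigr)\sum_j\sigma_j
-\mathcal{I}\Bigr),\qquad
\mathcal{I}=\frac1{\pi\I}\oint_\gamma
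\frac{\dot y'+\dot y/(4\xi)}{y}\,d\xi .
\end{equation}

The function $e^{2\pi\I(\zeta_j-\beta_j)}$ is positive on the vertical
part of $\gamma\cap V_j$, and it is exponentially large or small on the
horizontal parts. So $\eta_j$ stays away from $-1$. By (\ref{A}) and
(\ref{airy}), the contribution of $V_j$ to $\mathcal{I}$ is
\[
\int\frac{\sigma_{j+1}\eta_j-\sigma_{j+2}}{1+\eta_j}\,d\zeta_j
+O(H^{-1}).
\]
Replacing $\eta_j$ by $e^{2\pi\I(\zeta_j-\beta_j)}$ changes this by
$O(H^{-1})$, because $|\eta_j|/|1+\eta_j|^2$ has bounded integral. The
new integrand differs, on the vertical line, by an exponentially
decaying odd function of $\zeta_j-\beta_j$ from the step function equal
to $\sigma_{j+1}$ below $\beta_j$ and to $-\sigma_{j+2}$ above it. The
contribution is thus
\[
(\sigma_{j+1}+\sigma_{j+2})\beta_j+\I H(\sigma_{j+1}-\sigma_{j+2})
+O(H^{-1}),
\]
and so
$\mathcal{I}=\sum_j(\sigma_{j+1}+\sigma_{j+2})\beta_j+O(H^{-1})$.
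The same calculation with $y$ in place of $\dot y$, that is, with all
$\sigma_j=1$, gives $|\mathcal{P}|+\frac14=\sum_j\beta_j+O(H^{-1})$ by
the argument principle. Substituting in (\ref{Mdot}), we obtain
\[
\dot M=\re\sum_j\beta_j\sigma_j+O(H^{-1}).
\]

By (\ref{beta}), $2\pi\,dR_j=-d\arg(s_{j+1}/s_{j+2})$ and
$2\pi\im\beta_j=\log|s_{j+1}/s_{j+2}|$. Rearranging the sum and using
the formula for $dD$, we find
\[
\sum_j\im\beta_j\;d\arg s_j=\sum_j\log|s_j|\,dR_j
=\frac1{2\pi}\,dD(u_0,u_1,u_2).
\]
Hence
\[
\re\sum_j\beta_j\,d\log s_j
=\sum_j\bigl(R_j\,d\log|s_j|-\log|s_j|\,dR_j\bigr)
=d\Bigl(\sum_jR_j\log|s_j|-\frac D\pi\Bigr).
\]
We integrate along the path and let $H\to\infty$.
\end{proof}

\subsection{The action of a cover}

Put $\varphi=\log|d\Gamma|$ and $\psi=\frac12\log|Q|$. Near any point
$p$, each of these functions has the form
$\nu\log{\rm dist}(\cdot,p)+v+o(1)$. We call $\nu$ its {\it order} at
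$p$. By its value at $p$ we mean the finite part $v$.

\begin{lem}\label{reciprocity}
For every cover, with $p$ running over the zeros of $Q$ counted with
multiplicity,
\begin{multline}\label{action2}
L(\Gamma,\rho)=\frac12\sum_i\Bigl(\log w_i-\frac{\log a_i}{w_i}\Bigr)
+(g-1)\log2\pi-\frac1{4\pi}\int_XK_\rho\psi\,dA\\
+\sum_\lambda\bigl(\log(2\pi C_\lambda)+\psi(\lambda)\bigr)
+\frac14\sum_p\varphi(p).
\end{multline}
\end{lem}

\begin{proof}
Away from their singularities, $\Delta\varphi=\Delta\psi=K_\rho$. The
function $\varphi$ has order $w_i-1$ at $z_i$ and order $-2$ at
$\lambda$. The function $\psi$ has order $-1$ at $z_i$ and order $1/2$
for each zero of $Q$. Green's formula on the complement of small discs
gives
\[
\frac1{2\pi}\int_XK_\rho(\varphi-\psi)\,dA
=\sum_i\bigl((w_i-1)\psi(z_i)+\varphi(z_i)\bigr)
-2\sum_\lambda\psi(\lambda)-\frac12\sum_p\varphi(p).
\]
Here $\psi(z_i)=\log(w_i/2\pi)$ and $\varphi(z_i)=\log(w_ia_i)$. We
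substitute this in (\ref{action}) and use
$\frac12\sum(w_i-1)=\deg\Gamma+g-1$.
\end{proof}

Now consider a sequence of covers in the large-twist limit such that
$X\to X_\infty$ and the diagram $T$ of $q=q(X_\infty,\alpha)$ is a
triangulation. By Theorem \ref{strebel-thm}, $T$ is the diagram of the
covers for large $N$, so it has no loops. Suppose also that the metrics
$\rho$ converge smoothly to a metric $\rho_\infty$.

The zeros of $Q$ converge to the zeros of $q$, which are simple. For an
edge $e$, let $\Pi_e$ be the integral of $\sqrt Q$ between two zeros of
$Q$, along a path close to the edge of the critical graph dual to $e$,
with the sign for which $\re\Pi_e>0$. Set
\begin{equation}
\Vol(T)=\sum_{(i,j,l)}D(x_i,x_j,x_l),
\end{equation}
where the sum is over the faces of $T$ with their corners in
counterclockwise order. This is the algebraic volume enclosed in
hyperbolic three-space by the corresponding surface of ideal triangles.

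At a zero $p$ of $q$, let $\xi_p$ be a coordinate such that
$q=-\xi_p\,d\xi_p^2/\pi^2$. It is unique up to a cube root of unity.
Using the metric $\rho_\infty$, set
\begin{equation}
L_0=\frac14\sum_p\log|d\xi_p(p)|-\frac12\sum_i\log|dt_i(z_i)|
-\frac1{8\pi}\int_{X_\infty}K_{\rho_\infty}\log|q|\,dA .
\end{equation}
This is the regularized Liouville action of the Strebel metric $|q|$. It
does not involve the points $x_i$.

\begin{thm}\label{action-thm}
In this situation $\Pi_e=\ell_e+O(1)$. If the faces adjacent to $e$ are
$(i,j,l)$ and $(j,i,l')$, in counterclockwise order, then
\begin{equation}\label{cross-ratio}
e^{2\pi\I\Pi_e}=-\frac{(x_i-x_l)(x_j-x_{l'})}{(x_i-x_{l'})(x_j-x_l)}
+O(N^{-1}).
\end{equation}
Furthermore,
\begin{multline}\label{main}
L(\Gamma,\rho)=\sum_e\re\Pi_e\,\log|x_e|-\frac1\pi\Vol(T)+L_0\\
+(2g-2+n)\Bigl(\frac56\log N+2\kappa\Bigr)
+\frac12\sum_i\log\alpha_i+(g-1)\log2\pi+o(1).
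\end{multline}
\end{thm}

\begin{proof}
We may pass to subsequences freely. Let $\ell^\infty=\lim\ell/N$. Map
$S(T,\ell^\infty)$ to $S$ by multiplying heights by $N$ and stretching
the strip of $e$ horizontally by $\ell_e/\ell_e^\infty$. The dilatation
of this map tends to one. As in the proof of Theorem \ref{strebel-thm},
its composite with $f$ converges to an isomorphism, which we use to
identify $S(T,\ell^\infty)$ with $X_\infty$.

We first treat the marked points. Let $z$ be a coordinate centered at
$z_i$. By Proposition \ref{qc}(ii), the function
$w_i^{-1}\log|\Gamma-x_i|-\log|z|$ is harmonic on a fixed small disc,
and on the boundary of the disc it converges to $\log|t_i/z|$.
Evaluating at the center, we get
\begin{equation}\label{ai}
w_i^{-1}\log a_i\longrightarrow\log|dt_i(z_i)| .
\end{equation}

Next we construct coordinates near a zero $p$ of $q$. Let $u_0,u_1,u_2$
be the values of $\Gamma$ at the corners of the corresponding triangular
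tile, in counterclockwise order. Attach an infinite chain of tiles with
two corners to each side of this tile, and omit the corners. We obtain a
simply connected surface spread over the sphere, with three logarithmic
branch points and no other branch points. By Nevanlinna's theorem
\cite{Ne}, such a surface is conformally $\C$, and the Schwarzian
derivative of its projection is a polynomial of degree one. After an
affine change of coordinate this polynomial is $-2\xi$, and the
asymptotic value along $\omega^j\R_+$ is $u_j$. A ratio of solutions of
$y''=\xi y$ is determined by these three values. So the projection is
the function $A$ of (\ref{A}).

Let $\Omega\subset X$ be the interior of the union of the tile and its
three bands. It embeds in the surface just constructed. Thus there is a
univalent function $\Xi$ on $\Omega$ such that
\[
\Gamma=A\circ\Xi .
\]
Let the {\it star} of $p$ be the union of $p$, the three vertical rays
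from $p$, and the three adjacent open strips of $X_\infty$. By the
construction of $f$, every compact subset of the star lies in $\Omega$
for large $N$. The following estimates hold on such subsets.

Put $\xi=N^{-2/3}\Xi$. The chain rule, and (\ref{KN}) applied to $\xi$
and $\tau$, give
\begin{equation}\label{local}
N^{-2}Q=-\xi\,d\xi^2/\pi^2+O(N^{-2}).
\end{equation}
So $-\xi\,d\xi^2/\pi^2\to q$. By Hurwitz's theorem, $\xi$ has a zero
converging to $p$. Integrating the square root from this zero shows that
$\xi^3\to\xi_p^3$, and we may assume that $\xi\to\xi_p$. It then follows
from (\ref{local}) and Cauchy's estimates that
\begin{equation}\label{local2}
Q=-\frac{(\Xi-\delta)\,G}{\pi^2}\,d\Xi^2,\qquad
\delta=O(N^{-4/3}),\quad G=1+O(N^{-2}),
\end{equation}
where $\Xi=\delta$ is the zero of $Q$ near $p$. The coordinate $\xi_p$
takes the three critical edges at $p$ into the rays $-\omega^j\R_+$. The
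edge that separates the corners $j+1$ and $j+2$ goes into $V_j$, as one
sees from the limits of $\Gamma$ on its two sides.

We now match the coordinates at the two ends $p$, $p'$ of the critical
edge dual to $e$. Let $\zeta,\eta,\beta$ and $\zeta',\eta',\beta'$ be
the quantities $\zeta_j,\eta_j,\beta_j$ that belong to this edge in the
two models. By (\ref{local2}), near the middle of the edge the integral
of $\sqrt Q$ from the zero near $p$ is $\zeta+O(N^{-1})$, and similarly
for $p'$. Hence
\begin{equation}\label{match}
\zeta+\zeta'=\Pi_e+O(N^{-1})
\end{equation}
there. Since $\eta\eta'=1$, formula (\ref{eta}) shows that
$\Pi_e\equiv\beta+\beta'+O(N^{-1})$ modulo $\Z$. Together with
(\ref{beta}), this gives (\ref{cross-ratio}).

For a given reduced cover, $\Xi\circ f$ takes the segment $h=0$ of the
core of $e$ to an initial part of a fixed curve. This curve runs to
infinity between the asymptotic values $u_{j+1}$ and $u_{j+2}$, with
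$|\eta|$ constant. Comparing (\ref{eta}) with Proposition \ref{qc}(i),
we see that along it $\zeta$ differs by $O(1)$ from the flat distance to
the cone point at the beginning of the edge. The same holds for
$\zeta'$. So (\ref{match}) gives $\Pi_e=\ell_e+O(1)$.

Choose $\beta$ and $\beta'$ in their classes modulo $\Z$ so that
\[
\re\beta=\ell_e/2+O(1),\qquad\beta+\beta'=\Pi_e+O(N^{-1}).
\]
By Proposition \ref{qc}(ii), all poles of $\Gamma$ have bounded height,
so they approach the critical graph. Those near the middle of the edge
satisfy $\zeta\in\beta+\frac12+\Z+O(N^{-1})$. By (\ref{match}), each of
them satisfies exactly one of the inequalities $\re\zeta<\re\beta$ and
$\re\zeta'<\re\beta'$. The poles of $\Gamma$ are therefore partitioned
into the sets $\mathcal{P}$ of the $4g-4+2n$ models.

Consider the terms in the second line of (\ref{action2}) that belong to
one set $\mathcal{P}$ and to the zero $\Xi=\delta$. Since
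$C_\lambda|d\Xi(\lambda)|=|\Res_\lambda A|$, formula (\ref{local2})
shows that their sum is
\[
\sum_{\lambda\in\mathcal{P}}\Bigl(\log|2\Res_\lambda A|
+\frac12\log|G(\lambda)|\Bigr)
+\frac14\log|B(\delta)|+\frac14\log|d\Xi(\delta)| .
\]
With finite parts, this also holds if $\delta$ is a pole. There are
$O(N)$ poles, so the terms with $G$ add up to $O(N^{-1})$. Also
$B'/B=O(N)$ on a fixed neighborhood of $\Xi=0$, so
$\log|B(\delta)/B(0)|=O(N^{-1/3})$. The sum is therefore
\[
M+\frac16\log N+\frac14\log|d\xi_p(p)|+o(1).
\]
We apply Lemma \ref{airy-lemma} and add over $p$. The second line of
(\ref{action2}) becomes
\begin{multline*}
\sum_e\re\Pi_e\,\log|x_e|-\frac1\pi\Vol(T)
+\frac14\sum_p\log|d\xi_p(p)|\\
+(2g-2+n)\Bigl(\frac13\log N+2\kappa\Bigr)+o(1).
\end{multline*}
In the first line of (\ref{action2}), the functions $\psi-\log N$
converge to $\frac12\log|q|$ in $L^1$, by Theorem \ref{strebel-thm}. By
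the Gauss--Bonnet formula, the coefficient of $\log N$ in that line is
$n/2+g-1=\frac12(2g-2+n)$. Using (\ref{ai}), we obtain (\ref{main}).
\end{proof}

\begin{rema}{\em
The first term of (\ref{main}) is the one predicted by (C). By
Proposition \ref{qc}(i), the cutoff $|\Gamma-x_i|=\epsilon$ meets the
core of $e$ at height $(2\pi)^{-1}\log(|x_e|/\epsilon)+O(\epsilon)$. The
strips, cut off at these heights, have area
$\pi^{-1}\sum_e\ell_e\log(|x_e|/\epsilon)+O(N\epsilon)$. So
$\sum_e\ell_e\log|x_e|$ is $\pi$ times the regularized area of $S$. The
term $L_0$ converts $Z(X,\rho)$ into the partition function in the
Strebel metric. The volume term has the form of a Wess--Zumino term for
a string in hyperbolic three-space.}
\end{rema}

\section{The growth rate of the genus-zero correlation
functions}\label{growth-section}

The weights $e^{-cL/6}$ vary exponentially from one cover to another. To
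estimate their sum we must therefore include the covers that degenerate
or approach a cell of lower dimension. We do this for $g=0$. We identify
$X$ with the round unit sphere so that $z_1,z_2,z_3$ are three fixed
points, and we take $\rho$ to be the round metric.

\begin{thm}\label{growth-thm}
Let $g=0$. In the large-twist limit we have, uniformly on $\Hu(w)$,
\begin{equation}\label{uniform}
L(\Gamma,\rho)=\sum_e\ell_e\log|x_e|+O(\log N).
\end{equation}
If $c>0$ and all $\alpha_i<1$, then
\begin{equation}\label{rate}
\lim\frac1N\log\sum_{\Gamma\in\Hu(w)}e^{-cL(\Gamma,\rho)/6}
=-\frac c6\,\min_{m\in\Lambda(\alpha)}\sum_{i<j}m_{ij}\log|x_i-x_j| .
\end{equation}
\end{thm}

\begin{proof}
Write $[\cdot,\cdot]$ for the chordal distance, and write $a\approx a'$
if $\log(a/a')=O(\log N)$. We use Koebe's theorems \cite{P} in the
following form. Consider a univalent map from a disc of radius $r$ to
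the sphere that omits two of $z_1,z_2,z_3$. On the concentric disc of
radius $r/2$ it multiplies distances, up to bounded factors, by $s/r$,
where $s$ is the distance from the image of the center to the boundary
of the image.

We begin with a bound on distortion. Identify $S$ with the sphere, with
the same normalization as for $X$. Then $f$ is a normalized
$K$-quasiconformal map of the sphere, so $f$ and $f^{-1}$ are uniformly
H\"older continuous \cite{LV}. On $S$, let $r$ be the flat distance to
the nearest cone point, and let $\varpi$ be the ratio of the spherical
length element to the flat one. If $h'$ is the distance from a point to
the boundary of its strip, then $\max(h,h')\le r\le h+h'$. So a point
with $h\le2N$ is the center of an embedded flat disc of radius
comparable to $r$, contained in one strip or in one $U_i$. By Koebe's
theorems, $\varpi=O(1/r)$, and $\varpi$ changes by a bounded factor over
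distances that are a small fixed multiple of $r$.

Let $Y$ be the union of the circles $h=N$ and the parts $h\le N$ of the
middle lines of the strips. It is connected, its flat length is $O(N)$,
and $\int_Y|d\zeta|/r=O(\log N)$, since all $\ell_e\ge1/2$. It separates
$z_1,z_2,z_3$ from one another, so its spherical length is bounded
below. Hence $\varpi\approx1$ at some point of $Y$, and therefore on all
of $Y$. Moving horizontally to a middle line, we see that
$\varpi\approx1$ on $\{r\ge\epsilon,\ h\le2N\}$ for each fixed
$\epsilon>0$. Distinct cone points are at flat distance at least $1/2$.
It follows that
\begin{equation}\label{separation}
[f(v),f(v')]\approx1
\end{equation}
whenever $h(v)\le N$ and $v'$ is a marked point or a point at flat
distance at least $\epsilon$ from $v$. Indeed, every path from $v$ to
$v'$ contains an arc of definite flat length on which $\varpi\approx1$.

We next estimate $Q$. At distance $s$ from the boundary of a core,
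(\ref{KN}) and Proposition \ref{qc}(i) give
\begin{equation}\label{core}
Q=(1+O(s^{-2}))\,d\zeta^2 .
\end{equation}
For a fixed small $\epsilon_0$, the component $U_i'$ of
$\{|\Gamma-x_i|<\epsilon_0\}$ containing $z_i$ is a disc with coordinate
$(\Gamma-x_i)^{1/w_i}$. The universal cover of $U_i'\setminus\{z_i\}$ is
a half-plane in the coordinate $z=(2\pi\I)^{-1}\log(\Gamma-x_i)$. The
function $\tau$ is univalent on this half-plane, since a loop around
$z_i$ has infinite order in the fundamental group of the punctured
surface. So $Q=(1+O((\im z)^{-2}))\,dz^2$ for large $\im z$. By
Proposition \ref{qc}(ii), the points of $f(U_i)$ of large height lie in
$U_i'$ and have $\im z=h+O(1)$. Thus there is a constant $r_0$ such that
all zeros of $Q$ lie in $f(\{r\le r_0\})$. We take $r_0$ so large that
the error in (\ref{core}) is at most $1/2$ for $s\ge r_0$.

The boundary of $U_i'$ has bounded height. So Koebe's theorems and
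(\ref{separation}) give $a_i^{1/w_i}\approx1$. On the round sphere,
\[
|Q|=c_Q\prod_p[\,\cdot\,,p]\Big/\prod_i[\,\cdot\,,z_i]^2
\]
for some constant $c_Q$. Evaluate this at the image of the middle point
of the longest critical edge. There all the distances are $\approx1$ by
(\ref{separation}), and $|Q|\approx1$ by (\ref{core}) and Koebe's
theorems. Hence $c_Q\approx1$. It follows that the first line of
(\ref{action2}) is $O(\log N)$.

It remains to treat the second line. Call a pole {\it deep} if it lies
in the image of a core, at distance at least $r_0+1$ from the boundary
of the core. The poles in the core of $e$ are spaced one unit apart on a
horizontal line, and they satisfy $2\pi C_\lambda|d\zeta|=|x_e|$. By
(\ref{core}), the deep poles contribute
\[
\sum_e\ell_e\log|x_e|+O(1).
\]
By (\ref{RH}), only boundedly many poles are not deep. We write $\sum'$
for a sum over these.

Let $v\in S$ have bounded height. By Proposition \ref{qc}(iii), $\Gamma$
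has an inverse branch through $f(v)$ on a spherical disc of fixed radius
about $\Gamma(f(v))$. The image of this branch avoids the marked points
and contains the image under $f$ of a flat ball of fixed radius about
$v$. By (\ref{separation}) and Koebe's theorems, the branch multiplies
distances by factors $\approx1$ on the disc of half the radius. We apply
this at the poles of $\Gamma$ and the zeros of $Q$. It shows that
$C_\lambda\approx1$, that distinct poles are at distance $\approx1$, and
that
\[
|d\Gamma(p)|\approx[\Gamma(p),\infty]^{-2}\approx[p,\lambda_p]^{-2},
\]
where $\lambda_p$ is a pole nearest to $p$. Every deep pole is at
distance $\approx1$ from $p$, by (\ref{separation}). Hence
\[
\varphi(p)=-2{\sum_\lambda}'\log[p,\lambda]+O(\log N),\qquad
\psi(\lambda)=\frac12\sum_p\log[p,\lambda]+O(\log N).
\]
If a zero coincides with a pole, the same formulas hold for the finite
parts, with the corresponding terms omitted. In
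$\sum'\psi(\lambda)+\frac14\sum\varphi(p)$ the logarithms cancel. This
proves (\ref{uniform}).

There are polynomially many covers, and every limit point of the vectors
$m(\ell)/N$ lies in $\Lambda(\alpha)$. So (\ref{uniform}) gives the
upper bound in (\ref{rate}). For the lower bound, apply Lemma
\ref{nonempty} to a vertex $m$ at which the minimum is attained. The
description of the lattice points in the proof of Theorem
\ref{equi-thm}, which also holds for $n=3$, shows that every point of
$P_T(\alpha)$ is a limit of vectors $\ell/N$ belonging to covers. So
there are covers with $m(\ell)/N\to m$.
\end{proof}

\begin{rema}{\em
It was expected in \cite{GGKM} that the limiting action would have a
saddle point of Gross--Mende type. By (\ref{uniform}), its leading term
is linear on each cell. Suppose that $n\ge4$ and that the minimum in
(\ref{rate}) is attained at only one point. This point is a vertex of
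$\Lambda(\alpha)$, so it has at most $n$ nonzero coordinates, whereas a
triangulation without loops joins more than $n$ pairs of vertices. Hence
the covers lying in any fixed compact subset of the cells of top
dimension contribute an exponentially small fraction of the sum in
(\ref{rate}).}
\end{rema}

\end{document}
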